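\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Del}{\mathcal{D}}
\newcommand{\TCl}{T_{\mathrm{Cl}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
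\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks[2]

\title[Stability of the Clifford torus in $\CP^2$]{Sharp stability of the Clifford torus among immersed minimal Lagrangian surfaces in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C42; Secondary 53D12, 53C24}
\keywords{Minimal Lagrangian surfaces, Clifford torus, self-intersections,
quantitative rigidity, two-point function}

\begin{document}

\begin{abstract}
For a closed oriented minimal Lagrangian surface immersed in the complex
projective plane, we prove that the Hausdorff distance to the nearest
Clifford torus is bounded above and below by universal multiples of the
largest Lagrangian angle between two intersecting sheets. No bound on the
genus, area or curvature is assumed, and branch points are allowed. The
uniqueness theorem of Luo, Ma and Yin for embedded tori is contained in
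the case of angle zero. For tori we also bound the Gauss curvature by the
angle, whenever the angle is less than $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Embeddedness can be a very strong restriction on a minimal surface.
Brendle \cite{Brendle} showed that it singles out the Clifford torus among
the minimal tori in $\Sph^3$. In the complex projective plane the
corresponding model is
\[
 \TCl=\bigl\{[z_0:z_1:z_2]\in\CP^2:|z_0|=|z_1|=|z_2|\bigr\},
\]
and the corresponding theorem was proved recently.

\begin{theorem}[Luo--Ma--Yin \cite{LMY}]\label{thm:LMY}
The image of a minimal Lagrangian embedding $T^2\to\CP^2$ is congruent to
$\TCl$.
\end{theorem}

In this paper, we remove the embeddedness hypothesis. We show that the
self-intersections of a minimal Lagrangian surface determine, up to a
universal factor, how far the whole surface is from a Clifford torus.

Theorem~\ref{thm:LMY} is the orientable part of a conjecture of Oh
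\cite{Oh}. It gives no information about immersed surfaces, which are
abundant. There are equivariant tori \cite{CU,Haskins}, tori that move in
families of every dimension \cite{CM}, and surfaces of arbitrarily high
genus \cite{HK,HPO}. Among immersions the Clifford torus has been
characterized by curvature conditions \cite{Yau,NT} and, by Wang, Xie and
Zhao \cite{WXZ}, as the minimizer of a Willmore-type energy among
orientable Lagrangian surfaces of positive genus.

Let $\Sigma$ be a closed connected Riemann surface. A \emph{branched
minimal Lagrangian immersion} $f:\Sigma\to\CP^2$ is a nonconstant weakly
conformal harmonic map that pulls the K\"ahler form back to zero. It has
an oriented Lagrangian tangent plane at every point, including the branch
points. If $f(x)=f(y)$, then the unitary maps of $T_{f(x)}\CP^2$ that carry
the oriented plane at $x$ to the one at $y$ all have the same determinant.
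Write this determinant as $e^{\pm i\vartheta(x,y)}$ with
$\vartheta(x,y)\in[0,\pi]$. Thus $\vartheta$ is the difference between the
Lagrangian angles of the two sheets. Set
\[
 \alpha(f)=\max_{f(x)=f(y)}\vartheta(x,y),\qquad
 \delta(f)=\min_{A\in\PU(3)}d_{\mathcal H}\bigl(f(\Sigma),A(\TCl)\bigr).
\]
Here $d_{\mathcal H}$ is the Hausdorff distance for the Fubini--Study
metric with holomorphic sectional curvature $4$. The pairs $x=y$ are
included in the maximum, so $\alpha(f)=0$ when $f$ is injective.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that every branched minimal
Lagrangian immersion $f:\Sigma\to\CP^2$ of a closed connected Riemann
surface satisfies
\[
 C^{-1}\alpha(f)\leq\delta(f)\leq C\alpha(f).
\]
\end{theorem}

For an embedding this gives $\delta(f)=0$, which is
Theorem~\ref{thm:LMY}. The constant does not depend on the genus, the
area, the curvature or the number of self-intersections. There are immersed
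tori with $\alpha(f)$ positive and arbitrarily small
(Remark~\ref{rem:examples}). Hence the linear rate is optimal, and the
estimate cannot be replaced by a gap theorem.

For tori, the angle controls the Gauss curvature $K$ as well.

\begin{theorem}\label{thm:tori}
For each $\alpha_0<\pi$ there is a constant $C(\alpha_0)$ such that every
minimal Lagrangian immersion $f:T^2\to\CP^2$ with $\alpha(f)\leq\alpha_0$
satisfies
\[
 \max|K|\leq C(\alpha_0)\,\alpha(f).
\]
\end{theorem}

The rate is again optimal, and the statement fails for $\alpha_0=\pi$.

The method also strengthens the exact rigidity statement. Put
\[
 \widehat T=\bigl\{P\in\Sph^5:|P_0|=|P_1|=|P_2|,\ P_0P_1P_2>0\bigr\}.
\]
This is the link of the Harvey--Lawson cone \cite{HL}, and it covers $\TCl$
three times.

\begin{theorem}\label{thm:chords}
Let $\Lambda\subset\Sph^5$ be the image of a branched special Legendrian
immersion of a closed connected Riemann surface. If
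$\Lambda\cap e^{i\theta}\Lambda=\emptyset$ for $0<\theta<2\pi/3$, then
$\Lambda$ is a great sphere or a unitary image of $\widehat T$.
\end{theorem}

In other words, every other special Legendrian surface has a Reeb chord
shorter than $2\pi/3$, which is the length of the shortest chords of
$\widehat T$. The projection of $\Lambda$ to $\CP^2$ is not assumed to be
embedded. For Legendrian tori, Cieliebak and Mohnke \cite{CiMo} obtained a
chord of length at most $2\pi/3$ by symplectic methods.

Our starting point is the two-point function of \cite{LMY}, which belongs
to the line of work begun in \cite{Huisken,Andrews,Brendle}. Let $a$ be the
Hermitian product of two points of the normalized horizontal lift of $f$.
The main inequality of \cite{LMY} amounts to saying that, for an embedding,
$a$ lies in the closed region $\Del\subset\C$ bounded by the deltoid
\begin{equation}\label{eq:deltoid}
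 \gamma(\tau)=\tfrac13\bigl(2e^{i\tau}+e^{-2i\tau}\bigr).
\end{equation}
The normalized lift and the second-order computation at a contact point
are taken from that paper. Its comparison curves all end at the cusps of
$\Del$, so they cannot be used once $\alpha(f)>0$. We slide a different
family, formed by dilating one side of $\Del$, and obtain
\[
 \dist(a,\Del)\leq\alpha(f).
\]

When $\alpha(f)>0$ this inequality gives no pointwise curvature bound, and
the area may be arbitrarily large. We therefore study the lifts as subsets
of $\Sph^5$. The cusp of $\Del$ forces every Hausdorff limit with
$\alpha\to0$ to be a smooth surface, and then a Clifford torus. To get the
linear rate, we linearize the inequality along the three families of
circles in $\widehat T$ on which $a\in\partial\Del$. The only solutions of
the linearized inequalities are infinitesimal unitary motions. These steps
use compactness, so the constant in Theorem~\ref{thm:main} is not explicit.
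The orientation cover of a nonorientable surface has $\alpha=\pi$, and we
make no claim about the nonorientable part of Oh's conjecture.

Section~\ref{sec:lifts} treats horizontal lifts and surfaces close to
$\TCl$. Section~\ref{sec:two-point} contains the two-point inequality.
Section~\ref{sec:limits} identifies the Hausdorff limits and proves
Theorem~\ref{thm:chords}. Theorems~\ref{thm:main} and~\ref{thm:tori} are
proved in Sections~\ref{sec:main} and~\ref{sec:tori}.

\section{Horizontal lifts and surfaces near the Clifford torus}
\label{sec:lifts}

We first extend the normalized lift across branch points. We then estimate
$\alpha(f)$ for a surface lying near $\TCl$.

On $\C^3$ write $\ip{z}{w}=\sum_j\bar z_jw_j$, $z\cdot w=\Re\ip zw$ and
$\omega(z,w)=\Im\ip zw=(iz)\cdot w$. Put $\zeta=e^{2\pi i/3}$. The letter
$C$ denotes universal constants that may change from line to line.

Let $f$ be a branched minimal Lagrangian immersion. The Hopf connection is
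flat along $f$, so $f$ has smooth local horizontal lifts $F$ to $\Sph^5$.
Away from the branch points, let $(e_1,e_2)$ be an oriented orthonormal
frame and put $E_j=dF(e_j)$. Then $(F,E_1,E_2)$ is a unitary matrix with
locally constant determinant, and $\Delta F=-2F$; see the proof of
\cite[Lemma~2.1]{LMY}. Branch points are isolated, so after multiplying a
local lift by a unit constant we have
\begin{equation}\label{eq:frame}
 (F,E_1,E_2)\in\SU(3),\qquad \Delta F=-2F
\end{equation}
at all its unbranched points. We call a horizontal lift satisfying
\eqref{eq:frame} a \emph{normalized map}. Normalized maps are the same as
branched special Legendrian immersions.

The three local normalized lifts of $f:\Sigma\to\CP^2$ fit together to a
normalized map of a three-sheeted covering of $\Sigma$, which may be
disconnected. Its image $\Gamma\subset\Sph^5$ is the \emph{full lift} of
$f$. We have $\zeta\Gamma=\Gamma$, and $\Gamma/\langle\zeta\rangle$ is
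connected. Reversing the orientation of $\Sigma$ replaces $\Gamma$ by
$-\Gamma$ and changes neither $\alpha(f)$ nor $\delta(f)$.

\begin{lemma}\label{lem:expansion}
Let $F$ be a normalized map defined near $x$, and put $P=F(x)$. There are
an integer $m\geq1$, a holomorphic coordinate $z$ centered at $x$, and a
frame $(P,E_1,E_2)\in\SU(3)$ such that, with $w=w_1+iw_2=z^m$,
\begin{align}
 F(z)&=P+w_1E_1+w_2E_2+o(|w|),\label{eq:first}\\
 \frac1m\sum_{z^m=w}F(z)
 &=P+w_1E_1+w_2E_2-\tfrac12|w|^2P+h(w)+o(|w|^2).\label{eq:second}
\end{align}
Here $h$ is a $\C^3$-valued homogeneous harmonic polynomial of degree two.
\end{lemma}

\begin{proof}
In a holomorphic coordinate, $F$ satisfies $\Delta_0F=-|DF|^2F$, where
$\Delta_0$ is the flat Laplacian. In particular $F$ is real analytic. Let
$m$ be the degree of its first nonconstant Taylor term. The right-hand side
vanishes to order $2m-2$, so all terms of degree less than $2m$ are
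harmonic. The term of degree $m$ is therefore $w_1E_1+w_2E_2$ for some
vectors $E_1,E_2$. By conformality they are orthogonal and of equal length,
and we rescale $z$ to make them unit vectors. They are the limits of
$\partial F/\partial w_1$ and $\partial F/\partial w_2$, so
$(P,E_1,E_2)\in\SU(3)$.

Now $|DF|^2=2m^2|z|^{2m-2}+O(|z|^{2m-1})$, so the term of degree $2m$ is
$-\frac12|z|^{2m}P$ plus a harmonic polynomial. Averaging over the roots of
$z^m=w$ removes the harmonic terms whose degree is not a multiple of $m$.
\end{proof}

The lemma supplies the tangent plane at a branch point. If $f(x)=f(y)$ and
$P,Q$ are the values of normalized lifts at $x,y$, then $Q=aP$ with
$a=\ip PQ$. Comparing the two frames in $\SU(3)$ gives
\begin{equation}\label{eq:angle}
 a^3=e^{\pm i\vartheta(x,y)}.
\end{equation}

For $P\in\Sph^5$ define
\[
 u_j=3|P_j|^2-1,\qquad u=(u_0,u_1,u_2),\qquad \sigma=\arg(P_0P_1P_2).
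\]
Then $\sum_ju_j=0$, and $|u|$ is comparable to the distance from $[P]$ to
$\TCl$. Where $|u|$ is small, the retraction
\[
 \rho([P])=\bigl[P_0/|P_0|:P_1/|P_1|:P_2/|P_2|\bigr]
\]
onto $\TCl$ moves $[P]$ by at most $C|u|$.

\begin{lemma}\label{lem:near}
There is $\varepsilon_0>0$ with the following property. Let $f$ be as in
Theorem~\ref{thm:main}, and suppose that
$\varepsilon:=\max_\Gamma|u|\leq\varepsilon_0$. Then, for one of the two
orientations of $\Sigma$, we have $|\sigma|\leq C\varepsilon$ on $\Gamma$.
Moreover $\rho\circ f$ is surjective. In particular,
\[
 \alpha(f)\leq C\varepsilon,\qquad
 d_{\mathcal H}(f(\Sigma),\TCl)\leq C\varepsilon.
\]
\end{lemma}

\begin{proof}
Both $u$ and $e^{i\sigma}$ descend to smooth functions on $\Sigma$. We
compute away from the branch points, writing $F_j=|F_j|e^{i\eta_j}$
locally. Since $\sum_j|\nabla F_j|^2=2$, the gradients of $u_j$ and
$\eta_j$ are bounded by $C$. The rows of the frame in \eqref{eq:frame} are
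unit vectors, so $|\nabla F_j|^2=1-|F_j|^2$. The equation
$\Delta F_j=-2F_j$ and horizontality now give
\begin{equation}\label{eq:u-eta}
 \Delta u=-6u,\qquad
 \operatorname{div}\bigl((1+u_j)\nabla\eta_j\bigr)=0,\qquad
 d\sigma=-\sum_ju_j\,d\eta_j.
\end{equation}
Put $\xi_j=\log(F_j/F_0)$ for $j=1,2$. The condition $\det(F,E_1,E_2)=1$
reads
\begin{equation}\label{eq:volume}
 d\xi_1\wedge d\xi_2=|F_0F_1F_2|^{-1}e^{-i\sigma}\,dA.
\end{equation}
Each term in the imaginary part of the left-hand side contains a factor
$d\Re\xi_j$, and $\Re\xi_j$ is a function of $u$. From \eqref{eq:u-eta} and
\eqref{eq:volume} we thus obtain
\begin{equation}\label{eq:sigma}
 |\nabla\sigma|\leq C\varepsilon,\qquad
 |\Delta\sigma|\leq C|\nabla u|,\qquad
 |\sin\sigma|\leq C|\nabla u|.
\end{equation}

Let $\sigma_0$ be any value of $\sigma$, and let $x_1$ be a maximum point
of
\[
 \Phi=|u|^2+\cos(\sigma-\sigma_0).
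\]
Since $\max\Phi\geq1$, the angle $\sigma(x_1)$ is within $C\varepsilon$ of
$\sigma_0$ modulo $2\pi$. By \eqref{eq:u-eta} and \eqref{eq:sigma},
\begin{align*}
 \Delta\Phi
 &=2|\nabla u|^2-12|u|^2-\cos(\sigma-\sigma_0)|\nabla\sigma|^2
   -\sin(\sigma-\sigma_0)\Delta\sigma\\
 &\geq|\nabla u|^2-C\varepsilon^2-C\sin^2(\sigma-\sigma_0).
\end{align*}
The strong maximum principle, applied in a holomorphic coordinate, yields
unbranched points arbitrarily close to $x_1$ at which $\Delta\Phi\leq0$.
At these points
$\sin^2\sigma\leq C\varepsilon^2+C\sin^2(\sigma-\sigma_0)$. Hence
$|\sin\sigma(x_1)|\leq C\varepsilon$, and so
$|\sin\sigma_0|\leq C\varepsilon$.

As $\Sigma$ is connected, for small $\varepsilon_0$ the angle $\sigma$
stays within $C\varepsilon$ of $0$ everywhere or of $\pi$ everywhere.
Reversing the orientation exchanges the two cases. At a self-intersection
$a^3=e^{i(\sigma(y)-\sigma(x))}$, so \eqref{eq:angle} gives
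$\alpha(f)\leq C\varepsilon$.

Finally, the functions $\Re\xi_j$ are single-valued on $\Sigma$.
Integrating the real part of \eqref{eq:volume} shows that
$\int_\Sigma d\Im\xi_1\wedge d\Im\xi_2\ne0$. Thus $\rho\circ f$ has nonzero
degree and is surjective. The bound for the Hausdorff distance follows.
\end{proof}

\section{Two-point inequalities}\label{sec:two-point}

In this section $F:M\to\Sph^5$ is a normalized map. We rotate the Hermitian
product so that one side of the deltoid faces the point $1$, and work with
\[
 b(x,y)=e^{-i\pi/3}\ip{F(x)}{F(y)}.
\]
At unbranched points, the next lemma is a geometric form of
\cite[Lemma~3.1]{LMY}. We repeat that computation with averages in place
of second derivatives, so that it applies at branch points too.

\begin{lemma}\label{lem:contact}
Let $b_0=b(x_0,y_0)$ and suppose that $D:=1-|b_0|^2>0$. Let $\psi$ be a
real $C^2$ function near $b_0$ whose Euclidean gradient at $b_0$ is
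$e^{i\varphi}$, and put $k=-\Hess\psi_{b_0}(ie^{i\varphi},ie^{i\varphi})$.
If $\psi\circ b$ has a local maximum at $(x_0,y_0)$, then
\begin{equation}\label{eq:contact}
 \cos3\varphi-\Re(e^{-i\varphi}b_0)\leq2kD.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:expansion} at $x_0$ and $y_0$, marking the data at
$y_0$ by primes. Put $Z=e^{-i\varphi}b$, $Z_0=e^{-i\varphi}b_0$, and
\[
 V=e^{-i(\varphi+\pi/3)}(P,E_1,E_2)^*(P',E_1',E_2').
\]
This matrix is unitary, with $V_{00}=Z_0$ and $\det V=-e^{-3i\varphi}$. By
\eqref{eq:first},
\[
 Z-Z_0=\sum_{j=1}^2(w_jV_{j0}+w_j'V_{0j})+o(|w|+|w'|).
\]
Since $\psi(b)-\psi(b_0)=\Re(Z-Z_0)+O(|Z-Z_0|^2)$ is nonpositive, the
entries $V_{j0}$ and $V_{0j}$ with $j=1,2$ are purely imaginary. By rotating
the two coordinates we arrange that $V_{10}=V_{01}=i\sqrt D$ and
$V_{20}=V_{02}=0$. Unitarity and the value of the determinant then force
\[
 V=\begin{pmatrix}
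 Z_0&i\sqrt D&0\\ i\sqrt D&\bar Z_0&0\\ 0&0&-e^{-3i\varphi}
 \end{pmatrix}.
\]

Take $w'=\bar w$. For all choices of the roots $z,z'$ we have
$Z-Z_0=2i\sqrt D\,w_1+o(|w|)$. Taylor's formula for $\psi$ gives
\[
 0\geq\Re(Z-Z_0)-2kDw_1^2+o(|w|^2).
\]
Average over the roots $z$, over the roots $z'$, and over the circle
$|w|=r$. As $Z$ is real bilinear in $F(z)$ and $F(z')$, formula
\eqref{eq:second} shows that the average of $Z-Z_0$ is
\[
 -r^2Z_0+\tfrac12r^2(V_{11}-V_{22})+o(r^2).
\]
Therefore $0\geq\frac12(\cos3\varphi-\Re Z_0)-kD$.
\end{proof}

For $t\geq0$, put $B=(1+2t)/3$ and consider the arc
\[
 c_t(\tau)=t+B\bigl(2e^{i\tau}-e^{-2i\tau}\bigr),\qquad|\tau|\leq\pi/3.
\]
The arc $c_0$ is a side of $e^{-i\pi/3}\Del$, and $c_t$ is its image under
the dilation with center $-1/2$ and ratio $1+2t$. We have
\begin{equation}\label{eq:velocity}
 c_t'(\tau)=4iB\cos(3\tau/2)\,e^{-i\tau/2}.
\end{equation}
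In the coordinates $b=X+iY$, the arc $c_t$ is therefore a graph
$X=g_t(Y)$, where
\[
 g_t(Y)=t+(1+2t)\,g_0\Bigl(\frac Y{1+2t}\Bigr),\qquad
 |Y|\leq\ell_t:=\frac{\sqrt3}2(1+2t).
\]
The function $g_0$ is even and convex, $g_0(0)=1/3$, and its tangent lines
at the endpoints are $X=\pm Y/\sqrt3$. Convexity gives
$g_0(Y)\geq|Y|/\sqrt3$ and $g_0(Y)-Yg_0'(Y)\leq1/3$. The latter implies
$\partial_tg_t\leq5/3$. Hence
\begin{equation}\label{eq:g-bounds}
 g_t(Y)\geq t+\frac{|Y|}{\sqrt3}\quad(|Y|\leq\ell_t),\qquad
 g_t(Y)\leq g_0(Y)+\frac{5t}3\quad(|Y|\leq\ell_0).
\end{equation}

\begin{lemma}\label{lem:barrier}
Let $t>0$, and suppose that $b_0=b(x_0,y_0)$ lies on $c_t$ and in the open
unit disc. Then $\Re b-g_t(\Im b)$ does not have a local maximum at
$(x_0,y_0)$.
\end{lemma}

\begin{proof}
The endpoints of $c_t$ lie outside the unit disc. Thus $b_0=c_t(\tau)$
with $c:=\cos(3\tau/2)>0$. Let $\psi$ be the positive multiple of
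$X-g_t(Y)$ that has unit gradient at $b_0$. In the notation of
Lemma~\ref{lem:contact}, $k$ is the curvature of $c_t$, and
\eqref{eq:velocity} gives
\[
 \varphi=-\frac\tau2,\qquad \cos3\varphi=c,\qquad k=\frac1{8Bc}.
\]
Furthermore,
\begin{align*}
 p&:=\Re(e^{-i\varphi}b_0)=t\cos(\tau/2)+Bc,\\
 D&=1-t^2-2tB(2\cos\tau-\cos2\tau)-B^2(9-8c^2).
\end{align*}
At a local maximum, \eqref{eq:contact} would say that $4Bc(c-p)\leq D$.
Using $2c\cos(\tau/2)=\cos\tau+\cos2\tau$, we find
\[
 4Bc(c-p)-D=(3B-1)(3B+1-4Bc^2)+t^2+2tB(\cos\tau-2\cos2\tau).
\]
Here $3B-1=2t$ and $c^2\leq1$. Also
\[
 \cos\tau-2\cos2\tau+1=(1-\cos\tau)(3+4\cos\tau)\geq0.
\]
It follows that
\[
 4Bc(c-p)-D\geq2t(1-B)+t^2-2tB=t(1-t-B).
\]
The right-hand side is positive, because $t+B=g_t(0)\leq\Re b_0<1$.
\end{proof}

\begin{proposition}\label{prop:slide}
Let $M$ be closed and let $0\leq\alpha\leq\pi$. Suppose that
$F(M)\cap e^{i\theta}F(M)=\emptyset$ for
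$\alpha/3<\theta<(2\pi-\alpha)/3$. Then every product
$a=\ip{F(x)}{F(y)}$ satisfies
\[
 \Re(e^{-i\pi/3}a)\leq\cos\frac{\pi-\alpha}3.
\]
If in addition $0\leq\arg a\leq2\pi/3$, then $\dist(a,\Del)\leq\alpha$.
\end{proposition}

\begin{proof}
The set $W=b(M\times M)$ is a compact subset of the closed unit disc, and
it contains $e^{-i\pi/3}$. By hypothesis it contains no point $e^{is}$ with
$|s|<(\pi-\alpha)/3$. Lemma~\ref{lem:contact} with $\psi=X$ shows that the
maximum of $X$ on $W$ is attained on the unit circle, as in
\cite[Lemma~3.2]{LMY}. This proves the first assertion.

Let $t$ be the largest nonnegative number for which $W$ meets
\[
 \{X+iY:|Y|\leq\ell_t,\ X\geq g_t(Y)\}.
\]
It exists because this set contains $e^{-i\pi/3}$ for $t=0$ and misses the
unit disc for large $t$. By maximality,
\begin{equation}\label{eq:below}
 X\leq g_t(Y)\qquad\text{whenever }X+iY\in W\text{ and }|Y|\leq\ell_t,
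\end{equation}
with equality at some $b_0\in W$. If $t>0$, Lemma~\ref{lem:barrier} implies
that $b_0=e^{is}$ for some $s\in(-\pi,\pi]$. The first inequality in
\eqref{eq:g-bounds} then gives $|s|<\pi/3$ and
\[
 t\leq\cos s-\frac{|\sin s|}{\sqrt3}
 =\frac2{\sqrt3}\sin\Bigl(\frac\pi3-|s|\Bigr)\leq\frac{2\alpha}{3\sqrt3}.
\]
In all cases, therefore, $5t/3\leq\alpha$.

A point of $W$ in the sector $|\arg b|\leq\pi/3$ has $|Y|\leq\ell_0$. By
\eqref{eq:below} and \eqref{eq:g-bounds} it satisfies
$|Y|/\sqrt3\leq X\leq g_0(Y)+\alpha$. The part of $e^{-i\pi/3}\Del$ in this
sector is $\{|Y|/\sqrt3\leq X\leq g_0(Y)\}$, so the second assertion
follows.
\end{proof}

\begin{corollary}\label{cor:deltoid}
Let $f$ be as in Theorem~\ref{thm:main}, with full lift $\Gamma$. For all
$P,Q\in\Gamma$,
\[
 \dist(\ip PQ,\Del)\leq\alpha(f),\qquad
 \Re\ip PQ\geq-\cos\frac{\pi-\alpha(f)}3.
\]
\end{corollary}

\begin{proof}
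By \eqref{eq:angle}, Proposition~\ref{prop:slide} applies to the full lift
with $\alpha=\alpha(f)$. Both $\Del$ and the set of products are invariant
under multiplication by $\zeta$, and $e^{-i\pi/3}\zeta^2=-1$.
\end{proof}

\section{Hausdorff limits}\label{sec:limits}

We now identify the limits of surfaces with $\alpha\to0$. Their areas need
not be bounded, so we obtain regularity directly from the cusp of $\Del$
at $1$. By \eqref{eq:deltoid},
\begin{equation}\label{eq:cusp}
 \gamma(\tau)=1-\tau^2+\tfrac i3\tau^3+O(\tau^4).
\end{equation}

\begin{proposition}\label{prop:limit}
Let $F_n:M_n\to\Sph^5$ be normalized maps of closed Riemann surfaces whose
images converge in the Hausdorff distance to a compact set $\Lambda$.
Suppose that $\ip PQ\in\Del$ whenever $P,Q\in\Lambda$ and $P\cdot Q>0$.
Then some open and closed subset of $\Lambda$ is a great two-sphere or a
unitary image of $\widehat T$.
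\end{proposition}

\begin{proof}
\emph{Step 1: $\Lambda$ is not close to a line at any small scale.}
We claim that for $P\in\Lambda$, a unit vector $v\in\C^3$ and
$0<r\leq1/5$, there is $Q\in\Lambda$ with
\begin{equation}\label{eq:spread}
 |Q-P|=r,\qquad\bigl((Q-P)\cdot v\bigr)^2\leq\tfrac23r^2.
\end{equation}
This property passes to Hausdorff limits, so we may check it for
$F_n(M_n)$. The function
\[
 \psi(Q)=|Q-P|^2-\tfrac32\bigl((Q-P)\cdot v\bigr)^2
\]
satisfies $|D\psi|\leq2|Q-P|$, and its Hessian has trace at least $1$ on
every two-plane. Hence $\Delta(\psi\circ F_n)\geq1-4r>0$ at the unbranched
points where $|F_n-P|<r$. By the strong maximum principle, the maximum of
$\psi\circ F_n$ on $\{|F_n-P|\leq r\}$ is attained where $|F_n-P|=r$. This
maximum is at least $\psi(P)=0$, which proves the claim.

\emph{Step 2: $\Lambda$ is locally contained in a Lipschitz graph.}
Since $1-\Re\ip PQ=|P-Q|^2/2$, the hypothesis and \eqref{eq:cusp} give
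\begin{equation}\label{eq:cubic}
 |\omega(P,Q)|\leq C|P-Q|^3\qquad(P,Q\in\Lambda).
\end{equation}
Fix $P\in\Lambda$ and a small $r>0$. By Step~1 there are $Q_1,Q_2\in\Lambda$
such that $v_j=(Q_j-P)/r$ are unit vectors with
$(v_1\cdot v_2)^2\leq2/3$. Let $R\in\Lambda$ with $|R-P|\leq r$. By
\eqref{eq:cubic},
\[
 \omega(Q_j-P,R-P)=\omega(Q_j,R)+\omega(R,P)+\omega(P,Q_j)=O(r^3).
\]
Thus the inner product of $R-P$ with each of $P,iP,iv_1,iv_2$ is $O(r^2)$.
These four vectors have a uniformly invertible Gram matrix, because
$\ip P{v_j}=O(r)$. If $\Pi(P,r)$ is the real two-plane orthogonal to them,
it follows that
\[
 \dist\bigl(R-P,\Pi(P,r)\bigr)\leq Cr^2
 \qquad(R\in\Lambda,\ |R-P|\leq r).
\]
Any two planes satisfying such an estimate are $O(r)$ apart, since both
pass within $O(r)$ of $v_1$ and $v_2$. Comparing consecutive dyadic scales,
we see that $\Pi(P,r)$ converges at rate $O(r)$ to a plane $\Pi(P)$.
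Comparing $\Pi(P)$ and $\Pi(R)$ in the ball of radius $|R-P|$ about $R$, we
then obtain
\begin{equation}\label{eq:planes}
 \dist\bigl(R-P,\Pi(P)\bigr)\leq C|R-P|^2,\qquad
 \dist\bigl(\Pi(P),\Pi(R)\bigr)\leq C|R-P|.
\end{equation}
In particular, all chords of $\Lambda$ near $P$ make a small angle with
$\Pi(P)$. So $\Lambda$ is, near $P$, a Lipschitz graph over a subset of
$\Pi(P)$. Extend it to a Lipschitz graph over the whole plane, and denote
the graph map by $G$.

\emph{Step 3: $\Lambda$ contains an open and closed smooth surface.}
Let $S_n$ and $\mu_n$ be the push-forwards under $F_n$ of the fundamental
cycle and the area measure of $M_n$, both divided by the area of $M_n$.
After passing to a subsequence, they converge weakly to a current $S$ and a
probability measure $\mu$, both supported in $\Lambda$. We have
$\partial S=0$ and $\|S\|\leq\mu$. The two-form
$\beta=\Re\det(P,\cdot,\cdot)$ has comass one at each $P\in\Sph^5$, and
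\eqref{eq:frame} gives in the limit
\[
 S(\chi\beta)=\int\chi\,d\mu\qquad\text{for all smooth functions }\chi.
\]
Hence $\|S\|=\mu$, and $\beta$ equals one on the orienting two-vector of $S$
almost everywhere. Let $\Lambda_0\subset\Lambda$ be the support of $S$. It
is compact and nonempty.

Fix $P\in\Lambda_0$, take $G$ as in Step~2, and let $\pi$ be the orthogonal
projection to $\Pi(P)$. Multiply $S$ by a cutoff function that equals one
near $P$ and has small support. The result is a normal current $S'$, and
$G\circ\pi$ is the identity on its support. Therefore
$S'=G_\#\pi_\#S'$ by \cite[4.1.14--4.1.15]{Federer}. The current $\pi_\#S'$
has no boundary near $\pi(P)$. By the constancy theorem
\cite[4.1.7]{Federer}, it is there a constant multiple of the plane. The
constant is nonzero because $P\in\Lambda_0$.

Thus, near $P$, both $\Lambda_0$ and $\Lambda$ coincide with the whole
graph, and $S$ is a constant multiple of that graph. By \eqref{eq:planes},
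$\Lambda_0$ is a closed embedded surface of class $C^{1,1}$. It is open in
$\Lambda$, and $\beta$ restricts to its area form. The cone over
$\Lambda_0$ is therefore special Lagrangian. Special Lagrangian
submanifolds of class $C^1$ are real analytic \cite[Section~III.2]{HL}, so
$\Lambda_0$ is a smooth special Legendrian surface.

\emph{Step 4: the curvature of $\Lambda_0$.}
We conclude as in \cite{LMY}. Let
$\mathcal C(v,v,v)=\mathrm{II}(v,v)\cdot iv$ be the cubic form of
$\Lambda_0$. If $P(s)$ is a unit-speed geodesic with $P'(0)=v$, the frame
equations and the Gauss equation give
\begin{gather}
 \ip{P(0)}{P(s)}=1-\tfrac12s^2-\tfrac i6\,\mathcal C(v,v,v)s^3+O(s^4),
 \notag\\
 K=1-2\max_{|v|=1}\mathcal C(v,v,v)^2;\label{eq:gauss}
\end{gather}
see \cite[Section~2]{LMY}. Comparison with \eqref{eq:cusp} shows that
$|\mathcal C(v,v,v)|\leq1/\sqrt2$, so $K\geq0$. By Gauss--Bonnet, a
component of $\Lambda_0$ is a sphere or a flat torus. A minimal Legendrian
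two-sphere in $\Sph^5$ is totally geodesic, and a flat minimal Lagrangian
torus in $\CP^2$ has image congruent to $\TCl$; see \cite{Yau,NT},
\cite[Theorem~1]{CU} and \cite[Section~2]{Haskins}. The closed connected
horizontal surfaces over $\TCl$ are the tori $e^{it}\widehat T$. This
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
Apply Proposition~\ref{prop:slide} with $\alpha=0$. Exchanging two points
conjugates their product, so every product $a$ with $|\arg a|\leq2\pi/3$
lies in $\Del$. Now apply Proposition~\ref{prop:limit} to a constant
sequence, and use that $\Lambda$ is connected.
\end{proof}

\begin{corollary}\label{cor:qualitative}
If $f_n$ are as in Theorem~\ref{thm:main} and $\alpha(f_n)\to0$, then
$\delta(f_n)\to0$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be any subsequential Hausdorff limit of the full lifts. By
Corollary~\ref{cor:deltoid}, all products of points of $\Lambda$ lie in
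$\Del$. Since $-1\notin\Del$, the set $\Lambda$ contains no great sphere.
By Proposition~\ref{prop:limit}, a unitary image of $\widehat T$ is open
and closed in $\Lambda$. This subset is invariant under $\zeta$, and
$\Lambda/\langle\zeta\rangle$ is connected, being a limit of connected
sets. So the subset is all of $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to turn Corollary~\ref{cor:qualitative} into a linear estimate.
Let
\[
 \T=\{\theta\in(\R/2\pi\Z)^3:\theta_0+\theta_1+\theta_2=0\}.
\]
A point $P\in\Sph^5$ near $\widehat T$ can be written uniquely as
\[
 P_j=\sqrt{(1+u_j)/3}\;e^{i(\theta_j+\sigma/3)},
\]
with $\theta\in\T$ and with $u,\sigma$ small. Multiplication by $\zeta$
fixes $u$ and $\sigma$ and adds $\frac{2\pi}3(1,1,1)$ to $\theta$. The next
proposition concerns arbitrary sets, and allows any number of points over
each $\theta$.

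\begin{proposition}\label{prop:linear}
Let $\varepsilon_n\to0$ be positive, and let $\Gamma_n\subset\Sph^5$ be
sets with $\zeta\Gamma_n=\Gamma_n$. Suppose that
\begin{enumerate}
\item $|u|+|\sigma|\leq C\varepsilon_n$ on $\Gamma_n$, and
$\theta:\Gamma_n\to\T$ is surjective;
\item $\sup_{P,P'\in\Gamma_n}\dist(\ip P{P'},\Del)=o(\varepsilon_n)$.
\end{enumerate}
Then there is a Hermitian matrix $H$ such that, along a subsequence,
\[
 \sup_{P\in\Gamma_n}\bigl|u(e^{-i\varepsilon_nH}P)\bigr|=o(\varepsilon_n).
\]
\end{proposition}

\begin{proof}
On $\Gamma_n$ consider the bounded functions $v=u/\varepsilon_n$ and
$s=\sigma/\varepsilon_n$. Put
\[
 \nu_0=(-2,1,1),\qquad\nu_1=(1,-2,1),\qquad\nu_2=(1,1,-2).
\]

\emph{Step 1: the linearized inequalities.}
Let $P,P'\in\Gamma_n$ satisfy $\theta'=\theta+\tau\nu_j$ with
$0<\tau<2\pi/3$, where primes denote values at $P'$. Since $\sum_lu_l=0$,
\[
 \ip P{P'}=\gamma(\tau)+\frac i3(\sigma'-\sigma)\gamma(\tau)
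 +\frac16(u_j+u_j')\bigl(e^{-2i\tau}-e^{i\tau}\bigr)+O(\varepsilon_n^2).
\]
The boundary of $\Del$ is smooth at $\gamma(\tau)$, with outer unit normal
$ie^{-i\tau/2}$. The components of $i\gamma(\tau)$ and of
$e^{-2i\tau}-e^{i\tau}$ along this normal are $\cos(3\tau/2)$ and
$-2\sin(3\tau/2)$. Hypothesis (2) therefore gives
\begin{equation}\label{eq:linearized}
 (v_j+v_j')\sin\frac{3\tau}2-(s'-s)\cos\frac{3\tau}2\geq-o(1).
\end{equation}
The error is uniform in $P,P'$ and for $\tau$ in compact subsets of
$(0,2\pi/3)$.

\emph{Step 2: convergence of $s$.}
Fix a small $\tau_*>0$. The vectors $\nu_j$ span the Lie algebra of $\T$ and
sum to zero. So every element of some neighborhood of $0$ in $\T$ can be
written as $\sum_j\tau_j\nu_j$ with all $\tau_j\in[\tau_*,2\tau_*]$. Suppose
that $\theta'-\theta$ lies in this neighborhood. By surjectivity we can
choose two intermediate points of $\Gamma_n$ and apply
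\eqref{eq:linearized} three times. This gives
\[
 s'-s\leq C\tau_*+o(1).
\]
The roles of $P$ and $P'$ can be exchanged, and $\tau_*$ is arbitrary. The
diagonal argument of the Arzel\`a--Ascoli theorem now yields a subsequence
and a continuous function $s^\infty$ on $\T$ with
\[
 \sup_{\Gamma_n}|s-s^\infty\circ\theta|\to0.
\]

\emph{Step 3: convergence of $v$.}
The elements $\frac{2\pi}9\nu_j$ generate a finite subgroup of $\T$. Three
times any of them equals $\frac{2\pi}3(1,1,1)$. Given $P\in\Gamma_n$,
choose one point of $\Gamma_n$ over each element of the coset of
$\theta(P)$, in such a way that the chosen set contains $P$ and is
invariant under $\zeta$. Add the left-hand sides of \eqref{eq:linearized},
with $\tau=2\pi/9$, over all chosen points and all $j$. The terms in $s$
telescope, and the terms in $v$ cancel because $\sum_jv_j=0$. The sum is
thus zero. It has a fixed number of terms, so each term is $o(1)$,
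uniformly in $P$.

Let $P^0=P,P^1,P^2,P^3=\zeta P$ be the consecutive chosen points in the
direction $\nu_j$. We have shown that
\[
 v_j(P^l)+v_j(P^{l+1})=\frac{s(P^{l+1})-s(P^l)}{\sqrt3}+o(1)
 \qquad(l=0,1,2).
\]
The alternating sum of these equations gives
$v_j(P)=(s(P^1)-s(P^2))/\sqrt3+o(1)$. By Step~2, there is a continuous
function $v^\infty$ on $\T$ with
$\sup_{\Gamma_n}|v-v^\infty\circ\theta|\to0$.

\emph{Step 4: the limit is a unitary motion.}
The functions $s^\infty$ and $v^\infty$ satisfy \eqref{eq:linearized} with
right-hand side zero, for all $\theta$, $j$ and $\tau$. Integrating the
left-hand side over $\T$ and summing over $j$ again gives zero. Hence
equality holds everywhere.

Both functions are invariant under translation by $\frac{2\pi}3(1,1,1)$.
Their Fourier series therefore involve only the characters
$e^{im\cdot\theta}$ with $m\in\Z^3$ and $\sum_jm_j=0$. For such $m$ we have
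$m\cdot\nu_j=-3m_j$. With $x=3\tau/2$, the corresponding Fourier
coefficients satisfy
\[
 \hat v_j\cos(m_jx)\sin x=-i\hat s\sin(m_jx)\cos x\qquad(0<x<\pi).
\]
The terms of order $x$ and $x^3$ give
\[
 \hat v_j=-im_j\hat s,\qquad(m_j^3-m_j)\hat s=0.
\]
So only $m=0$ and the permutations of $(1,-1,0)$ occur. As $s^\infty$ is
real, there is a Hermitian matrix $H$ with
\[
 s^\infty=\sum_{j,l}H_{jl}e^{i(\theta_l-\theta_j)},\qquad
 v_j^\infty=-2\Im\sum_lH_{jl}e^{i(\theta_l-\theta_j)}.
\]
Finally, uniformly for $P\in\Gamma_n$,
\begin{align*}
 u_j(e^{-i\varepsilon_nH}P)
 &=u_j(P)+6\varepsilon_n\Im\bigl(\bar P_j(HP)_j\bigr)+O(\varepsilon_n^2)\\
 &=\varepsilon_n\bigl(v_j(P)-v_j^\infty(\theta(P))\bigr)+O(\varepsilon_n^2)
 =o(\varepsilon_n).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may always move $f$ by an isometry so that the minimum defining
$\delta(f)$ is attained at the identity. Then $|u|\leq C\delta(f)$ on
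$\Gamma$. If $\delta(f)$ is small, Lemma~\ref{lem:near} gives
$\alpha(f)\leq C\delta(f)$. Otherwise this inequality follows from
$\alpha(f)\leq\pi$.

Suppose that the other inequality fails. Then there are maps $f_n$ with
$\delta_n:=\delta(f_n)>n\alpha(f_n)$. The numbers $\delta_n$ are bounded, so
$\alpha(f_n)\to0$, and Corollary~\ref{cor:qualitative} gives
$\delta_n\to0$. Place $f_n$ as above and orient its domain as in
Lemma~\ref{lem:near}. By that lemma, the full lifts satisfy hypothesis (1)
of Proposition~\ref{prop:linear} with $\varepsilon_n=\delta_n$. They
satisfy hypothesis (2) by Corollary~\ref{cor:deltoid}.

Along a subsequence, a unitary image of $f_n$ therefore has
$\max|u|=o(\delta_n)$. Applying Lemma~\ref{lem:near} to this image, we get
$\delta_n=o(\delta_n)$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:tori}}\label{sec:tori}

For a minimal Lagrangian immersion, the cubic form defines a holomorphic
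cubic differential $q\,dz^3$, where
$q=\mathcal C(\partial_z,\partial_z,\partial_z)$; see \cite{CU}. If $F$ is
a horizontal lift and $\lambda^2|dz|^2$ is the induced metric, then
$q=-i\ip{F_{\bar z}}{F_{zz}}$, and \eqref{eq:gauss} becomes
$K=1-8|q|^2\lambda^{-6}$.

\begin{proof}[Proof of Theorem~\ref{thm:tori}]
In this proof, constants may depend on $\alpha_0$. Let $F:\C\to\Sph^5$ be a
normalized lift of $f$ to the conformal universal cover. The function $q$
is constant, and it is nonzero by Gauss--Bonnet. Rescale $z$ so that
$8|q|^2=1$. Then $K=1-\lambda^{-6}$.

We first show that $\lambda\leq C$, by the rescaling argument of Brody
\cite{Brody}. If not, there are such lifts $F_n$ whose conformal factors
attain maxima $\lambda_n\to\infty$ at points $z_n$. The harmonic maps
$F_n(z_n+z/\lambda_n)$ have bounded gradient. A subsequence converges
smoothly on compact sets to a nonconstant normalized map $\C\to\Sph^5$ with
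$q=0$. This limit is totally geodesic, so it is a nonconstant meromorphic
function with values in a great two-sphere. Its image is dense in that
sphere. Hence $\inf\Re\ip{F_n(x)}{F_n(y)}\to-1$. This contradicts
Corollary~\ref{cor:deltoid}, because $\alpha_0<\pi$.

Interior estimates for $\Delta_0F=-|DF|^2F$ now bound all derivatives of
$F$. Since $|q|\leq|F_{\bar z}||F_{zz}|\leq C\lambda$, we also have
$\lambda\geq C^{-1}$. Thus $|K|\leq C$, and it remains to treat the case
where $\alpha=\alpha(f)$ is small.

By Theorem~\ref{thm:main} we may assume that $|u|\leq C\alpha$, and we
orient the torus as in Lemma~\ref{lem:near}. The equation
$\Delta_0u=-6\lambda^2u$ shows that the derivatives of $u$ of each fixed
order are $O(\alpha)$. The forms $d\eta_j$ have bounded derivatives, so
\eqref{eq:u-eta} gives the same estimate for $d\sigma$. As
$\eta_j=\theta_j+\sigma/3$, the induced metric is
\[
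 \sum_j\left(\frac{1+u_j}3\,d\eta_j^2+\frac{du_j^2}{12(1+u_j)}\right)
 =\frac13\sum_jd\theta_j^2+O(\alpha),
\]
with the error measured in $C^2(\C)$. Since $\lambda\geq C^{-1}$, the tensor
$\frac13\sum_jd\theta_j^2$ is uniformly positive definite for small
$\alpha$. It is the pull-back of a flat metric on $\T$, so it is flat.
Therefore $|K|\leq C\alpha$.
\end{proof}

\begin{remark}[Equivariant tori and sharpness]\label{rem:examples}
For $0<J<1/(3\sqrt3)$ there is a special Legendrian immersion of $\R^2$,
invariant under $\operatorname{diag}(e^{it},1,e^{-it})$, on which
\[
 |P_0|^2=|P_2|^2=\frac y2,\qquad K=1-\frac{8J^2}{y^3}.
\]
The function $y$ oscillates between the two positive roots of
$y^2(1-y)=4J^2$. For a dense set of $J$ the immersion is doubly periodic
\cite[Sections~4--5]{Haskins}, and it projects to a minimal Lagrangian
torus $f_J$.

As $J\to1/(3\sqrt3)$, the positive number $\varepsilon_J=\max|y-2/3|$ tends
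to zero, and $\max|K|$ is comparable to $\varepsilon_J$.
Theorem~\ref{thm:tori} and Lemma~\ref{lem:near} give
\[
 C^{-1}\varepsilon_J\leq\max|K|\leq C\alpha(f_J)\leq C^2\varepsilon_J.
\]
So $\alpha(f_J)$, $\delta(f_J)$ and $\max|K|$ are positive and tend to zero
at the same rate. In neither Theorem~\ref{thm:main} nor
Theorem~\ref{thm:tori} can the upper bound be improved to $o(\alpha)$.

As $J\to0$ we have $\min y\sim2J$, and so $\min K\to-\infty$. Thus the
restriction $\alpha_0<\pi$ in Theorem~\ref{thm:tori} is necessary.
\end{remark}

\end{document}
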